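\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}
\setlist[itemize]{itemsep=0pt}

\newcommand{\cP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\DisjNP}{\mathrm{DisjNP}}
\newcommand{\DisjCoNP}{\mathrm{DisjCoNP}}
\newcommand{\DisjUP}{\mathrm{DisjUP}}
\newcommand{\DisjCoUP}{\mathrm{DisjCoUP}}
\newcommand{\hyp}[1]{\mathsf{#1}}
\newcommand{\hNPcoNP}{\mathsf{NP}\cap\mathsf{coNP}}
\newcommand{\leqmp}{\leq_{\mathrm m}^{\mathrm p}}
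\newcommand{\leqmpp}{\leq_{\mathrm m}^{\mathrm{pp}}}
\newcommand{\Req}{\mathcal R}

\title{A Short Construction of an Oracle with $\mathrm{P=NP\cap coNP}$\\
and without Complete Elements in UP, DisjNP, and DisjCoNP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}
Ehrmanntraut, Egidy, and Glaßer showed that, relative to some oracle,
$\cP=\NP\cap\coNP$ while none of $\UP$, $\DisjNP$, and $\DisjCoNP$ has a
many-one complete element. We give a short, self-contained proof of their
theorem, including its stronger statements on hardness for $\DisjUP$ and
$\DisjCoUP$.

The original proof uses dependency graphs to follow a change of the oracle
through the encoded computations. We replace them by one invariant: of the
words that a diagonalization step might insert, at most $|q|$ change the answer
to a query $q$. This is proved by induction on $|q|$, and all three
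diagonalizations then follow by counting.
\end{abstract}

\section{Introduction}

For many promise classes it is unknown whether they contain complete elements.
Pudlák~\cite{pud17} compares conjectures of this kind in his study of
incompleteness in the finite domain. The following ones concern us here, where
completeness refers to polynomial-time many-one reductions.
\begin{center}
\begin{tabular}{rl}
$\hNPcoNP$, $\hyp{UP}$: & the respective class has no complete set\\
$\hyp{DisjNP}$, $\hyp{DisjCoNP}$: & the respective class has no complete pair\\
$\hyp{TFNP}$: & no total $\NP$ search problem is complete\\
$\hyp{CON}$, $\hyp{SAT}$: & TAUT, respectively SAT, has no p-optimal proof system
\end{tabular}
\end{center}
There are relativizable proofs of
$\hyp{DisjNP}\Rightarrow\hyp{CON}$~\cite{raz94}, of
$\hyp{UP}\Rightarrow\hyp{CON}$~\cite{kmt03}, and of
$\hyp{DisjCoNP}\Rightarrow\hyp{TFNP}\Rightarrow\hyp{SAT}$~\cite{bkm09,pud17}.
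Pudlák asked for oracles that separate the conjectures. Answers were given by
Khaniki~\cite{kha22}, Dose~\cite{dos20}, and Dose and Glaßer~\cite{dg20}, among
others. Ehrmanntraut, Egidy, and Glaßer~\cite{eeg22} obtained an oracle relative
to which $\hyp{UP}$, $\hyp{DisjNP}$, and $\hyp{DisjCoNP}$ hold although
$\cP=\NP\cap\coNP$. So the other six conjectures together do not imply
$\hNPcoNP$ by a relativizable proof.

\paragraph{Our Contribution.}
We give a simpler proof of the main theorem of~\cite{eeg22} in its full strength
(Theorem~\ref{thm:result}). The proof relies on no earlier result.

The collapse is obtained by writing the outcomes of $\NP\cap\coNP$ computations
into the oracle. These computations query the oracle themselves, so inserting
one word for a diagonalization can set off a cascade of changes. Controlling
this cascade is the main work in~\cite{eeg22}. It is done by building dependency
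graphs, bounding their reachable sets, and merging oracles that agree on such
sets. In the arXiv version this takes three theorems with eleven internal claims.

We never determine on which words an answer depends. We only count the
insertions that change it, and show that for a query $q$ there are at most $|q|$
(Lemma~\ref{lem:family}). Consequently, a computation path with $t$ steps
survives all but $t$ insertions. The outcome of an $\NP\cap\coNP$ computation is
certified by a single path, so its code word obeys the same bound, which closes
the induction. The lemma also covers the hypothetical oracles that violate the
promise of a witness language. For two inserted words, a three-term exclusive or
takes the place of the merging procedure. One lemma thus serves all three
classes, and we need no graphs, no bit-by-bit validity checks, and no
exponential gaps between the diagonalization levels.

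\paragraph{Open questions.}
Three implications were left undecided in~\cite{eeg22}. Dingel, Egidy, and
Glaßer~\cite{deg24} have since refuted $\hyp{UP}\Rightarrow\hyp{DisjNP}$ and
$\hyp{SAT}\Rightarrow\hyp{TFNP}$ relative to an oracle. They leave
$\hyp{TFNP}\Rightarrow\hyp{DisjCoNP}$ open, and our argument does not address it.

\paragraph{Background on the methods.}
The plan of our construction is that of~\cite{eeg22}, which builds on the
framework of~\cite{dg20}. From~\cite{eeg22} we also take the form of the witness
languages, the use of one oracle for each way of filling a level, and the
majority vote for an empty level, justified by inserting two words. The strategy
of either breaking a machine's promise or diagonalizing against it goes back to
Sipser~\cite{sip82} and to Hartmanis and Hemachandra~\cite{hh88}. Glaßer et
al.~\cite{gssz04} applied it to disjoint pairs. Coding computations by words too
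long for them to query is due to Baker, Gill, and Solovay~\cite{bgs75}.

Our invariant is a sensitivity bound, and its induction step is the familiar
fact that certificate complexity bounds sensitivity (see Nisan~\cite{nis91}).
In a cryptographic setting, Bitansky, Degwekar, and Vaikuntanathan~\cite{bdv17}
use the related idea that an oracle deciding $\NP\cap\coNP$ problems is
insensitive to random local changes. Fortnow and Rogers~\cite{fr02} use generic
oracles to relate $\cP=\NP\cap\coNP$ to $\cP=\UP$ and to the separability of
disjoint pairs, which are weaker separations than the ones needed here.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:construction}
describes the construction, shows that each step can be carried out, and derives
the theorem.

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma=\{0,1\}$. An oracle is a set $O\subseteq\Sigma^*$, and we write
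$O(q)=1$ if $q\in O$ and $O(q)=0$ otherwise. Two oracles \emph{agree} on a set
of words if they have the same values there. Exclusive or is denoted by $\oplus$.

A \emph{machine} is a nondeterministic oracle Turing machine, and a
\emph{transducer} is a deterministic one with output. Each comes with a
polynomial that bounds its running time relative to every oracle, and there are
countably many of them. The query tape is erased after each query. Hence
\emph{the lengths of the queries on a path with $t$ steps sum to at most $t$}.
These conventions do not affect the classes below. A path is a sequence of
configurations. If $\pi$ is a path of $M^O(x)$ and $O'$ agrees with $O$ on the
queries of $\pi$, then $\pi$ is also a path of $M^{O'}(x)$.

The classes $\cP$, $\NP$, $\coNP$, and $\FP$ are as usual. A set is in $\UP$ if
some machine accepts it with at most one accepting path per input, and in
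$\mathrm{coUP}$ if its complement is in $\UP$. The classes $\DisjNP$,
$\DisjCoNP$, $\DisjUP$, and $\DisjCoUP$ consist of the pairs of disjoint sets
from $\NP$, $\coNP$, $\UP$, and $\mathrm{coUP}$, respectively. We write
$A\leqmp C$ if $A=f^{-1}(C)$ for some $f\in\FP$, and $(A,B)\leqmpp(C,D)$ if
$f(A)\subseteq C$ and $f(B)\subseteq D$ for some $f\in\FP$. A set or pair is
\emph{hard} for a class if all members of the class reduce to it, and
\emph{complete} if it also belongs to the class. Relative to an oracle, all
machines and all reductions have access to it.

\section{Oracle Construction}\label{sec:construction}

We have four goals: $\cP=\NP\cap\coNP$; no pair in $\DisjNP$ is hard for
$\DisjUP$; $\UP$ has no complete set; and no pair in $\DisjCoNP$ is hard for
$\DisjCoUP$. A possible counterexample to the $k$-th goal is described by a
\emph{candidate} $c=(k,M,M')$ of \emph{type} $k\in\{1,2,3,4\}$. Here $M$ and $M'$
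are machines, and $M'=M$ if $k=3$. The \emph{promise} of $c$ holds relative to
an oracle if for every input $x$,
\begin{center}
\begin{tabular}{ll}
type 1: & exactly one of $M(x)$ and $M'(x)$ accepts,\\
type 2: & at most one of $M(x)$ and $M'(x)$ accepts,\\
type 3: & $M(x)$ has at most one accepting path,\\
type 4: & at least one of $M(x)$ and $M'(x)$ accepts.
\end{tabular}
\end{center}

\emph{Track $m$} is the set of words with prefix $0^m1$. The tracks are pairwise
disjoint, and all words on track $m$ are longer than $m$. For $n\in\mathbb N$,
track $m$ contains the \emph{block} $Z_{m,n}=Z^0_{m,n}\cup Z^1_{m,n}$ with the
halves $Z^b_{m,n}=\{0^m1by\mid y\in\Sigma^n\}$. A \emph{content} of a block is a
subset with at most one word from each half. The witness languages are
\[
A_m^O=\{x\mid O\cap Z^0_{m,|x|}\neq\emptyset\},\qquad
B_m^O=\{x\mid O\cap Z^1_{m,|x|}\neq\emptyset\}.
\]

\paragraph{Preview of the construction.}
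For each candidate we first try to break its promise. If this is impossible, the
candidate receives a track of its own. For type~1, the track stores the language
of $M$. For the other types, it holds witness languages, and we refute every
transducer as a realization of the following reduction.
\begin{equation}\label{eq:red}
\begin{aligned}
&\text{type 2:} && (A_m,B_m)\leqmpp(L(M),L(M')),\\
&\text{type 3:} && A_m\cup B_m\leqmp L(M),\\
&\text{type 4:} && (\overline{A_m},\overline{B_m})\leqmpp
                   (\overline{L(M)},\overline{L(M')}).
\end{aligned}
\end{equation}
A transducer $F$ \emph{fails on $x$} relative to an oracle if $x$ is a
counterexample to $F$ realizing this reduction.

\medskip
The \emph{requirement} for a candidate $c=(k,M,M')$ on track $m$ is the following
condition on an oracle $O$.
\begin{itemize}
\item[V1] Type 1. Let $p$ be the sum of the time bounds of $M$ and $M'$. For
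every $x$, the \emph{code word} $0^m10^{4p(|x|)}1x$ is in $O$ if and only if
$M^O(x)$ accepts.\\
(Meaning: $L(M^O)\in\cP^O$.)
\item[V2] Types 2 and 3. For every $n$, the set $O\cap Z_{m,n}$ is a content with
at most one word.\\
(Meaning: $(A_m^O,B_m^O)\in\DisjUP^O$ and $A_m^O\cup B_m^O\in\UP^O$.)
\item[V3] Type 4. For every $n$, the set $O\cap Z_{m,n}$ is a content with at
least one word.\\
(Meaning: $A_m^O$ and $B_m^O$ are in $\UP^O$ and cover $\Sigma^*$, so their
complements form a pair in $\DisjCoUP^O$.)
\end{itemize}
The unambiguous machines for V2 and V3 guess a word of the relevant half or block
and query it. Distinct inputs have distinct code words, and $M(x)$ and $M'(x)$
query only words shorter than the code word of $x$. Since all computations are
clocked and all blocks are finite, we have:

\begin{observation}\label{obs:finite}
Suppose that relative to $O$ a promise is broken, a requirement is violated, or a
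transducer fails on some input. Then, for all sufficiently large $\ell$, the same
happens relative to every oracle that agrees with $O$ on $\Sigma^{\leq\ell}$.
\end{observation}

\paragraph{Oracle construction.}
There is a task $\tau_c$ for each candidate $c$, and a task $\tau_{c,F}$ for each
candidate $c$ of type 2, 3, or 4 and each transducer $F$. Enumerate the tasks so
that $\tau_c$ precedes all $\tau_{c,F}$.

Stage $s$ produces a number $\ell_s$, a finite set $\Req_s$ of requirements, and
an oracle $W_s$ that satisfies them. An oracle is \emph{$s$-valid} if it agrees
with $W_s$ on $\Sigma^{\leq\ell_s}$ and satisfies $\Req_s$. Let $\ell_0=0$ and
$\Req_0=W_0=\emptyset$. Stage $s>0$ treats the $s$-th task. It always chooses
$\ell_s>\ell_{s-1}$, $\Req_s\supseteq\Req_{s-1}$, and an $(s-1)$-valid $W_s$.
Hence an $s$-valid oracle is $s'$-valid for all $s'\leq s$. Unless stated
otherwise, $\ell_s=\ell_{s-1}+1$, $\Req_s=\Req_{s-1}$, and $W_s=W_{s-1}$.

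\medskip
\textbf{Task} $\tau_c$: If the promise of $c$ is broken relative to some
$(s-1)$-valid oracle, let $W_s$ be such an oracle. By
Observation~\ref{obs:finite}, choose $\ell_s$ so large that the promise is broken
relative to all $s$-valid oracles.

Otherwise $c$ is \emph{adopted}. Obtain $\Req_s$ by adding the requirement for
$c$ on track $m=\ell_{s-1}$, which no earlier stage has used. Let $W_s$ be an
$(s-1)$-valid oracle that satisfies this requirement (Lemma~\ref{lem:extension}).

\medskip
\textbf{Task} $\tau_{c,F}$: If $c$ was not adopted, do nothing. Otherwise let
$W_s$ be an $(s-1)$-valid oracle relative to which $F$ fails on some input, with
respect to $c$ and its track (Theorem~\ref{thm:diag}). By
Observation~\ref{obs:finite}, choose $\ell_s$ so large that this failure occurs
relative to all $s$-valid oracles.

\medskip
Finally, let $O$ be the oracle that agrees with $W_s$ on $\Sigma^{\leq\ell_s}$
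for every $s$. The definition of task $\tau_c$ gives the following.

\begin{observation}\label{obs:promise}
If a candidate is adopted in stage $s'$, then its promise holds relative to every
oracle that is $s''$-valid for some $s''\geq s'-1$.
\end{observation}

It remains to show that the choices made in the two tasks exist.

\begin{lemma}\label{lem:extension}
If $c$ is adopted in stage $s$, then some $(s-1)$-valid oracle satisfies the new
requirement.
\end{lemma}
\begin{proof}
Start with $W_{s-1}$. If $c$ has type 2, 3, or 4, change track $m=\ell_{s-1}$ so
that each of its blocks contains exactly one word. Then go through the code words
of $\Req_s$ that are longer than $m$, in order of increasing length, and set each
as V1 prescribes. No word of length at most $m$ changes. Because a code word
depends only on shorter words, all requirements of the form V1 hold afterwards.
The other requirements hold because their tracks contain no code words.
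\end{proof}

For the next lemma and theorem, let stage $s$ treat $\tau_{c,F}$, where
$c=(k,M,M')$ was adopted with track $m$ in stage $\hat s<s$. Let
$n\geq\ell_{s-1}$ and $Z=Z_{m,n}$. Throughout, $\alpha$ ranges over $Z^0_{m,n}$
and $\beta$ over $Z^1_{m,n}$, so the contents of $Z$ are $\emptyset$,
$\{\alpha\}$, $\{\beta\}$, and $\{\alpha,\beta\}$. A content is \emph{legal} if
the requirement for $c$ allows it. Thus the illegal contents are the sets
$\{\alpha,\beta\}$ for types 2 and 3, and the empty set for type 4.

We define an oracle $O_X$ for every content $X$, and abbreviate $O_{\{\xi\}}$ by
$O_\xi$ and $O_{\{\alpha,\beta\}}$ by $O_{\alpha\beta}$. A word $\xi\in Z$
\emph{flips $q$ at $X$} if $X\cup\{\xi\}$ is a content and
$O_{X\cup\{\xi\}}(q)\neq O_X(q)$.

\begin{lemma}\label{lem:family}
There are oracles $O_X$ with $O_X\cap Z=X$ such that for every content $X$:
\begin{enumerate}
\item $O_X$ is $(\hat s-1)$-valid. If $X$ is legal, then $O_X$ is $(s-1)$-valid.
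\item For every word $q$, at most $|q|$ words flip $q$ at $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a code word of $\Req_{s-1}$ \emph{open} if it is longer than $\ell_{s-1}$.
An open code word is \emph{early} if its requirement is in $\Req_{\hat s-1}$, and
\emph{late} otherwise. We define $O_X(q)$ by induction on $|q|$, for all $X$
simultaneously.
\begin{enumerate}[label=(\alph*)]
\item If $q\in Z$, let $O_X(q)=X(q)$. If $q$ is neither in $Z$ nor an open code
word, let $O_X(q)=W_{s-1}(q)$.
\item Let $q$ be the open code word for the candidate $(1,K,K')$ and the input
$x$. If $q$ is early or $X$ is legal, let $O_X(q)=1$ if and only if $K^{O_X}(x)$
accepts.
\item If $q$ is late and $X$ is illegal, use the values that (b) assigns to $q$
for legal contents:
\begin{align*}
&\text{types 2 and 3:} &
O_{\alpha\beta}(q)&=O_\alpha(q)\oplus O_\beta(q)\oplus O_\emptyset(q),\\
&\text{type 4:} &
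O_\emptyset(q)&=\text{the majority of the values $O_\xi(q)$, $\xi\in Z$
(0 in a tie).}
\end{align*}
\end{enumerate}
(Meaning: a candidate adopted after $c$ may break its promise on illegal
contents. There its code words need not be correct, and we choose them so that
few words flip them.)

\medskip
To (i): Every $O_X$ agrees with $W_{s-1}$ on $\Sigma^{\leq\ell_{s-1}}$. In
particular, the code words that are not open are correct. By (b), the early code
words are correct, and for legal $X$ so are the late ones. On the tracks of the
requirements V2 and V3, the oracle $O_X$ differs from $W_{s-1}$ only inside $Z$.
This block concerns only the requirement for $c$, which is not in
$\Req_{\hat s-1}$ and which holds if $X$ is legal.

\medskip
To (ii): We use induction on $|q|$. A word $q\in Z$ can be flipped only by
itself, and the other words in (a) are never flipped. So let $q$ be the open code
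word for $(1,K,K')$ and $x$. Let $r=p(|x|)$ with $p$ as in V1, so that $|q|>4r$.
Call a content \emph{regular} if (b) applies to it and $q$. We claim:
\begin{equation}\label{eq:regular}
\text{If $X$ is regular, then at most $r$ words $\xi$ with $X\cup\{\xi\}$ regular
flip $q$ at $X$.}
\end{equation}
Let $Y$ be any regular content. If $Y$ is legal, then $O_Y$ is $(s-1)$-valid.
Otherwise $(1,K,K')$ was adopted before stage $\hat s$, and $O_Y$ is
$(\hat s-1)$-valid. In both cases Observation~\ref{obs:promise} shows that the
promise of $(1,K,K')$ holds relative to $O_Y$. Hence an accepting path of
$K^{O_Y}(x)$ implies $O_Y(q)=1$, an accepting path of $K'^{\,O_Y}(x)$ implies
$O_Y(q)=0$, and one of the two exists.

Fix such a path for $Y=X$. Its queries are shorter than $q$ and have total length
at most $r$. By the induction hypothesis, at most $r$ words flip any of them at
$X$. For every other $\xi$ with $X\cup\{\xi\}$ regular, the path also exists
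relative to $O_{X\cup\{\xi\}}$, so $\xi$ does not flip $q$ at $X$. This
proves~\eqref{eq:regular}.

If $q$ is early, then all contents are regular and we are done. So let $q$ be
late, in which case the regular contents are the legal ones.

\emph{Types 2 and 3.} By~\eqref{eq:regular}, at most $r$ words flip $q$ at
$\emptyset$. By (c), a word $\beta$ flips $q$ at $\{\alpha\}$ if and only if it
flips $q$ at $\emptyset$, and likewise with $\alpha$ and $\beta$ exchanged. No
word flips anything at $\{\alpha,\beta\}$.

\emph{Type 4.} Here~\eqref{eq:regular} covers every $X\neq\emptyset$. Let $a$ and
$b$ be the numbers of words $\alpha$ and $\beta$, respectively, that flip $q$ at
$\emptyset$. The majority vote ensures $a+b\leq2^n$, and hence
$2ab\leq(a+b)^2/2\leq(a+b)2^{n-1}$. Exactly $a(2^n-b)+b(2^n-a)$ pairs
$(\alpha,\beta)$ satisfy $O_\alpha(q)\neq O_\beta(q)$. For each of them, one of
the two values differs from $O_{\alpha\beta}(q)$, that is, $\beta$ flips $q$ at
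$\{\alpha\}$ or $\alpha$ flips $q$ at $\{\beta\}$. By~\eqref{eq:regular}, this
happens for at most $2r2^n$ pairs. Therefore
\[
2r2^n\;\geq\;(a+b)2^n-2ab\;\geq\;(a+b)2^{n-1},
\]
which gives $a+b\leq4r<|q|$.
\end{proof}

\begin{theorem}\label{thm:diag}
For all sufficiently large $n$, the transducer $F$ fails on $0^n$ relative to
some $(s-1)$-valid oracle.
\end{theorem}
\begin{proof}
Let $N$ and $N'$ be the machines that apply $F$ to their input and then run $M$
and $M'$, respectively, on the result. Let $t=t(n)$ be a polynomial bound on
their running times on $0^n$. Let $n\geq\ell_{s-1}$ satisfy $2^n>3t$, and take
the oracles from Lemma~\ref{lem:family}. We use two consequences of that lemma.
By (i) and Observation~\ref{obs:promise}, the promise of $c$ holds relative to
\emph{every} $O_X$. By (ii), for each content $X$ and each path of $N(0^n)$ or
$N'(0^n)$, at most $t$ words flip a query of this path at $X$. By (i), it
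suffices to find a legal $X$ such that $F$ fails on $0^n$ relative to $O_X$.

\medskip
\emph{Type 4.} By the promise, $N(0^n)$ or $N'(0^n)$ has an accepting path
relative to $O_\emptyset$. In the first case, choose a word $\beta$ that flips
none of its queries at $\emptyset$. Relative to $O_\beta$ we then have
$0^n\in\overline{A_m}$ and $F(0^n)\in L(M)$, so $F$ fails. In the second case,
choose $\alpha$ in the same way. Relative to $O_\alpha$ we have
$0^n\in\overline{B_m}$ and $F(0^n)\in L(M')$, so again $F$ fails.

\medskip
\emph{Types 2 and 3.} Assume that $F$ does not fail on $0^n$ for any legal
content. Then for each $\alpha$ we can fix an accepting path $\pi_\alpha$ of
$N(0^n)$ relative to $O_\alpha$, and for each $\beta$ an accepting path
$\pi_\beta$ of $N'(0^n)$ relative to $O_\beta$. Each of the following conditions
excludes at most $t2^n$ of the $2^{2n}$ pairs $(\alpha,\beta)$:
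\begin{itemize}
\item $\beta$ flips no query of $\pi_\alpha$ at $\{\alpha\}$,
\item $\alpha$ flips no query of $\pi_\beta$ at $\{\beta\}$,
\item $\beta$ flips no query of $\pi_\alpha$ at $\emptyset$.
\end{itemize}
As $3t<2^n$, some pair satisfies all three. By the first two, both $\pi_\alpha$
and $\pi_\beta$ are accepting paths relative to $O_{\alpha\beta}$. Let
$y=F^{O_{\alpha\beta}}(0^n)$.

For type 2, both $M$ and $M'$ accept $y$ relative to $O_{\alpha\beta}$, which
contradicts the promise.

For type 3, we have $N=N'$. If $\pi_\alpha=\pi_\beta$, then $\pi_\alpha$ is a
path relative to $O_\beta$, and by the third condition also relative to
$O_\emptyset$. But there $0^n\notin A_m\cup B_m$, so $F$ fails for the legal
content $\emptyset$, contrary to our assumption. Hence $\pi_\alpha\neq\pi_\beta$.
Since $F$ is deterministic, $M(y)$ has two accepting paths relative to
$O_{\alpha\beta}$, which contradicts the promise.
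\end{proof}

So every stage can be carried out, and we obtain the theorem of Ehrmanntraut,
Egidy, and Glaßer~\cite{eeg22}.

\begin{theorem}\label{thm:result}
The oracle $O$ has the following properties, all understood relative to $O$.
\begin{enumerate}
\item $\cP=\NP\cap\coNP$.
\item $\DisjNP$ contains no pair that is $\leqmpp$-hard for $\DisjUP$.
\item $\UP$ contains no $\leqmp$-complete set.
\item $\DisjCoNP$ contains no pair that is $\leqmpp$-hard for $\DisjCoUP$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $O$ violated a requirement in some $\Req_s$, then by
Observation~\ref{obs:finite} so would $W_{s'}$ for large $s'$, which is
impossible. Hence $O$ is $s$-valid for all $s$. By the definition of $\tau_c$,
every candidate whose promise holds relative to $O$ was therefore adopted, and
$O$ satisfies its requirement.

To (i): Let $L\in\NP^O\cap\coNP^O$, and let $M$ and $M'$ accept $L$ and
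$\overline L$ relative to $O$. Then $(1,M,M')$ was adopted. By V1, one query to
the code word of $x$ decides whether $x\in L$. So $L\in\cP^O$.

To (ii)--(iv): Every member of $\DisjNP^O$, $\UP^O$, or $\DisjCoNP^O$ is the
right-hand side of~\eqref{eq:red} for a candidate $c$ of type 2, 3, or 4,
respectively, whose promise holds relative to $O$. So $c$ was adopted with some
track $m$. By V2 and V3, the left-hand side of~\eqref{eq:red} belongs to
$\DisjUP^O$, $\UP^O$, or $\DisjCoUP^O$, respectively. For each transducer $F$,
task $\tau_{c,F}$ makes $F$ fail relative to $O$. Hence the reduction does not
exist.
\end{proof}

\begin{corollary}
Relative to $O$, the conjectures $\hyp{UP}$, $\hyp{DisjNP}$, $\hyp{DisjCoNP}$,
$\hyp{CON}$, $\hyp{TFNP}$, and $\hyp{SAT}$ are true, and $\hNPcoNP$ is false.
\end{corollary}
\begin{proof}
The first three follow from Theorem~\ref{thm:result}, since
$\DisjUP\subseteq\DisjNP$ and $\DisjCoUP\subseteq\DisjCoNP$. The next three
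follow by the relativizable implications quoted in the introduction. Finally,
$\NP\cap\coNP=\cP$ has complete sets.
\end{proof}

The further consequences listed in the closing corollary of~\cite{eeg22} are
derived there from the four statements of Theorem~\ref{thm:result} by
relativizable arguments, so they hold relative to $O$ as well.

\end{document}
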